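\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\LimAvg}{\textsc{LimAvg}}
\newcommand{\Sum}{\textsc{Sum}}
\newcommand{\NL}{\textsc{NLogSpace}}
\newcommand{\PT}{\textsc{PTime}}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\head}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Head}[1]{\medskip\noindent\textbf{#1}}

\title{Nested Weighted Limit-Average Automata of Bounded Width:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a nested weighted automaton, a master automaton invokes slave automata and
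aggregates the values they return. Chatterjee, Henzinger and Otop determined
the complexity of emptiness when the master takes the limit average, the slaves
take sums, and at most $k$ slaves are active at a time. For constant $k$ the
problem is in \PT, and it is \NL-complete with unary weights. For $k$ given in
unary it is \PS-complete. We give a short, self-contained proof of this
theorem. We attach one bit to each slave, which says whether the slave
contributes to a chosen partial sum. Partial sums then become weights of paths
in a finite graph, and emptiness becomes the existence of a negative cycle.
The value $-\infty$ needs no separate treatment, and the order of the active
slaves need not be stored. As a consequence, the \PS{} bound also holds for $k$
given in binary.
\end{abstract}

\section{Introduction}

\head{Weighted and nested weighted automata.}
A weighted automaton with the limit-average value function measures the
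long-run behavior of a system~\cite{CDH10}. Its values are bounded by its
weights, so it cannot measure an unbounded quantity such as average response
time. Nested weighted automata (NWA)~\cite{CHO15} remove this limitation. A
master automaton reads an infinite word and starts slave automata along the
way. Each slave reads a finite factor and returns the sum of its weights, and
the master averages the returned values.

\head{Emptiness for bounded width.}
The emptiness problem asks whether some word has value at most a given
threshold. Chatterjee, Henzinger and Otop~\cite{CHO16} solved it for NWA of
width $k$, in which at most $k$ slaves are active simultaneously. The
difficulty is that a slave is averaged in at the position where it starts,
while its weights arrive later and may have either sign. Adding up the weights
of all active slaves, position by position, therefore gives wrong answers
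(Section~\ref{s:examples}).

\head{The known proofs.}
The proof in~\cite{CHO16} first makes the automaton deterministic over a larger
alphabet and tests a condition for the infimum to be $-\infty$. If the test
fails, it approximates the infimum by lasso words, builds an optimal word on
which slaves are short-lived, reduces to width~$1$, and finally passes to a
non-nested automaton. The closest argument to ours is a later one by the same
authors~\cite[Lemma~16 and Theorem~17]{CHO17}, which also covers slaves that
walk backwards. It works with cycles of configurations, but it still orders the
slaves by invocation and still has two cases. Either a cycle on which the
oldest slaves lose weight gives the value $-\infty$, or the infimum is shown to
equal an infimum of cycle averages.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Proof & Active slaves & Criterion & \PS{} for $k$ in\\
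\hline
\cite{CHO16} & ordered tuple & test for $-\infty$, then reduction to width 1
& unary\\
\cite{CHO17} & ordered tuple & test for $-\infty$, then least cycle average
& unary\\
here & multiset with bits & \textbf{one negative cycle} & \textbf{binary}\\
\hline
\end{tabular}
\caption{Proofs for the emptiness problem of NWA of width $k$.}
\label{tab}
\end{table}

\head{Our contributions.} Table~\ref{tab} summarizes the comparison.
\begin{enumerate}
\item \emph{A simpler proof.} We prove the main theorem of~\cite{CHO16} in full
(Theorem~\ref{th:main}), directly for non-deterministic automata and using no
earlier result on NWA.
\item \emph{Binary width.} The same proof gives membership in \PS{} when $k$ is
written in binary, where an ordered tuple of $k$ states would take exponential
space.
\end{enumerate}

\head{Technical contributions.}
The earlier proofs must control the weight that the first $n$ slaves collect
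after the $n$-th invocation. We never estimate this weight. We mark the first
$n$ slaves and follow the run until they have terminated, so that the sum of
their values is \emph{exactly} the weight of a path (Lemma~\ref{l:identity}).
Both directions of the correctness proof are read off from this identity. The
same marks also ensure that every slave terminates.

\head{Related works.}
The configuration graph and the example in Section~\ref{s:examples} come
from~\cite{CHO16}. Multiplicities of slave states are used in~\cite{CHO15} for
slaves with weights of one sign, and in the implementation~\cite{HMSY26}.
Marking the pending obligations and waiting until they are discharged is the
breakpoint idea of Miyano and Hayashi~\cite{MH84}. What we add is that the
marks also decide which weights are counted. Concatenating ever better finite
pieces is standard for limit averages under liveness conditions~\cite{CHJ05},
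and it appears in~\cite{CHO16,CHO17}. Michaliszyn and Otop~\cite{MO17} reduce
limit-average questions for pushdown automata to questions on finite words in a
similar spirit. Subtracting a threshold to turn a ratio problem into a
negative-cycle problem is classical~\cite{Law76}. The lower bounds use the same
source problems as~\cite{CHO15,CHO16}.

\section{Preliminaries}

\subsection{Words and automata}

\Head{Automata.}
The $t$-th letter of a word $w$ is $w[t]$. Automata are finite and
non-deterministic. They may have several initial states, and their transition
relations need not be total. A finite run is accepting if it ends in an
accepting state, and an infinite run if it visits accepting states infinitely
often. A \emph{\Sum-automaton} reads finite words and has an integer weight on
each transition. The value of its run on a non-empty word is the sum of the
weights.

\Head{Graphs and complexity.}
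Graphs are directed and may have parallel edges. Paths and cycles may repeat
vertices unless they are called simple. We use the following standard facts.
Graph reachability is \NL-complete, integers in binary can be added, multiplied
and compared in logarithmic space, and non-deterministic polynomial space
equals \PS~\cite{Pap94}. A cycle of negative cost in a graph with binary
integer costs can be detected in polynomial time by the Bellman--Ford
algorithm~\cite{Law76}. Given a list of deterministic finite automata, it is
\PS-complete to decide whether they accept a common word~\cite{Koz77}.

\subsection{Nested weighted automata}

\Head{Runs and values.}
We use the model of~\cite{CHO16}. A \emph{$(\LimAvg;\Sum)$-automaton} $\A$
consists of a \emph{master automaton} over infinite words and \Sum-automata
$\B_1,\dots,\B_l$ with disjoint state sets, the \emph{slave automata}. Each
master transition is labeled with an index in $\{1,\dots,l\}$.

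A \emph{run} of $\A$ on $w$ consists of a master run on $w$ and, for each
position $t$, a run of $\B_i$ on a finite prefix of $w[t]w[t+1]\cdots$, where
$i$ is the label of the $t$-th master transition. If this prefix is empty, the
transition is \emph{silent}. Otherwise we call this run of $\B_i$ a
\emph{slave}. It is \emph{invoked} at $t$, is \emph{active} at the positions it
reads, and \emph{terminates} at the last of them. A run of $\A$ is
\emph{accepting} if all its component runs are accepting and infinitely many
slaves are invoked.

Number the slaves in order of invocation, and let $S_n$ be the sum of the
values of the first $n$ slaves. The \emph{value} of an accepting run is
$\liminf_{n\to\infty}S_n/n$. The value of a word is the infimum of the values
of its accepting runs, with $\inf\emptyset=\infty$.

\begin{definition}[Width]
$\A$ has \emph{width} $k\ge1$ if no run has a position with more than $k$
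active slaves.
\end{definition}

A slave is \emph{pending} after position $t$ if it reads both $w[t]$ and
$w[t+1]$. We use the width only through the fact that at most $k$ slaves are
pending after any position of an accepting run.

\Head{Decision problem.}
The \emph{emptiness problem} asks, given $\A$ of width $k$ and a threshold
$\lambda=p/r$, whether some word has value at most $\lambda$. The integers $p$
and $r\ge1$ are given in binary, as are the weights unless stated otherwise.

\section{Examples}
\label{s:examples}

The following pair of automata from~\cite{CHO16} shows what a proof has to
detect.

\begin{example}[Order of invocation]
\label{ex}
The alphabet is $\{x,y,a,\#\}$. The letter $x$ invokes a slave that collects
$+1$ on each $a$, and the letter $y$ invokes one that collects $-1$ on each
$a$. Each slave waits in a single state and terminates at the next $\#$. All
other weights are $0$, and the master is silent on $a$ and $\#$. The master of
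$\A_1$ accepts $(xya^*\#)^\omega$ and that of $\A_2$ accepts
$(yxa^*\#)^\omega$, each with three states. Both automata have width~$2$, and
in both the weights collected at any one position add up to $0$.

Suppose the $i$-th block contains $\ell_i$ letters $a$. Then $S_{2i}=0$ in both
automata, whereas $S_{2i-1}=\ell_i$ in $\A_1$ and $S_{2i-1}=-\ell_i$ in $\A_2$.
So every accepted word has value $0$ in $\A_1$, while $\ell_i=i^2$ gives the
value $-\infty$ in $\A_2$.
\end{example}

For any one partial sum $S_n$, all we need to know about a slave is whether it
is among the first $n$. This is a single bit.

\section{Our Results}

Fix a $(\LimAvg;\Sum)$-automaton $\A$ of width $k$ and a threshold
$\lambda=p/r$.

\Head{Configurations.}
A \emph{configuration} is a pair $(q,X)$, where $q$ is a master state and $X$
is a multiset of at most $k$ slave states, those of the pending slaves. A
\emph{step} from $(q,X)$ is made as follows.
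\begin{enumerate}
\item Choose a master transition $(q,a,q')$, say with label $i$.
\item Either invoke a slave by adding an initial state of $\B_i$ to $X$, or add
nothing. The latter is allowed only if $\B_i$ has an accepting initial state.
\item Move every element of the multiset along a transition on $a$. Then
terminate (delete) any number of the elements that are now accepting, so that
at most $k$ remain.
\end{enumerate}
The step leads to $(q',X')$, where $X'$ is the remaining multiset.

Consider sequences of steps that start in $(q_0,\emptyset)$ for an initial
master state $q_0$, and in which we record which slave makes which move. We
call the finite ones \emph{partial runs}. As $\A$ has width $k$, its accepting
runs are exactly the infinite ones that visit accepting master states
infinitely often, invoke infinitely many slaves, and terminate every slave.

\Head{The marked graph.}
The vertices of the graph $G$ are the configurations in which the master and
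every element of $X$ carry a bit. Its edges are the steps, subject to two
rules.
\begin{itemize}
\item A new slave receives the bit of the master and keeps it until it
terminates.
\item At the end of a step that invokes a slave, the master may change its bit
from $1$ to $0$. Its bit changes in no other way.
\end{itemize}
An edge records the moves of the slaves only as a multiset. To continue a
partial run along an edge, distribute these moves in any way among the slaves
with matching state and bit.

For a path $P$ in $G$, let $W(P)$ be the total weight that slaves with bit $1$
collect along $P$, and let $I(P)$ be the number of slaves invoked with bit $1$
along $P$. For real $\theta$, the \emph{$\theta$-cost} of $P$ is
\[
\cost_\theta(P)=W(P)-\theta\, I(P).
\]
It is the sum of the $\theta$-costs of the edges of $P$. We regard a partial
run $\rho$ as a path with all bits equal to $1$, so $W(\rho)$ and $I(\rho)$
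count all its weights and all its slaves.

\begin{definition}[Rounds and bases]
For a configuration $c$, let $c^1$ and $c^0$ be the vertices obtained by
setting all bits, including that of the master, to $1$ and to $0$,
respectively. A \emph{round at $c$} is a path from $c^1$ to $c^0$. We call $c$
a \emph{base} if its master state is accepting and some partial run ends in
$c$.
\end{definition}

Note that some partial run ends in $c$ if and only if $c^1$ is reachable from
$(q_0,\emptyset)^1$ for some initial $q_0$.

\Head{Proof overview.}
Lemma~\ref{l:identity} expresses a partial sum through the cost of a round.
Using it, Lemma~\ref{l:to} extracts arbitrarily cheap rounds from a run of low
value, and Lemma~\ref{l:from} assembles such a run from arbitrarily cheap
rounds. Paths in a finite graph can be arbitrarily cheap only because of a
negative cycle, which gives the criterion of Lemma~\ref{l:cycle}.

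\begin{lemma}
\label{l:identity}
Let a partial run $\rho$ ending in $c$ be continued along a round $R$ at $c$,
and let $n=I(\rho)+I(R)$. Then $n>I(\rho)$, the first $n$ slaves have
terminated by the end of $R$, and for every $\theta$
\begin{equation}
\label{eq}
S_n-\theta n=\cost_\theta(\rho)+\cost_\theta(R).
\end{equation}
\end{lemma}

\begin{proof}
Along $R$ the bit of the master changes exactly once, just after it has been
passed to a new slave. So $I(R)\ge1$, and the slaves invoked with bit $1$ are
the first $I(R)$ slaves invoked in $R$. All slaves pending at the start of $R$
have bit $1$ as well. Hence a slave that moves during $R$ has bit $1$ if and
only if it is among the first $n$. No bit $1$ is left in $c^0$, so the first
$n$ slaves have terminated. They collected $W(\rho)$ before $R$ and $W(R)$
during $R$. Thus $S_n=W(\rho)+W(R)$, and~\eqref{eq} follows.
\end{proof}

\begin{lemma}
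\label{l:to}
If some accepting run has value less than $\theta$, then there is a base $c$
such that the $\theta$-costs of rounds at $c$ are unbounded below.
\end{lemma}

\begin{proof}
There are finitely many configurations, so some configuration $c$ with an
accepting master state occurs infinitely often in the run. It is a base. Fix a
prefix $\rho$ of the run that ends in $c$. For $n>I(\rho)$, follow the run from
the end of $\rho$, starting with all bits $1$. Change the bit of the master at
the invocation of the $n$-th slave, and stop at an occurrence of $c$ after the
first $n$ slaves have terminated. This is a round $R_n$ at $c$ with
$I(\rho)+I(R_n)=n$. By~\eqref{eq},
\[
\cost_\theta(R_n)=S_n-\theta n-\cost_\theta(\rho).
\]
The right-hand side is unbounded below because $\liminf_n S_n/n<\theta$.
\end{proof}

\begin{lemma}
\label{l:from}
Let $c$ be a base such that, for every $\theta>\lambda$, the $\theta$-costs of
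rounds at $c$ are unbounded below. Then some accepting run has value at most
$\lambda$.
\end{lemma}

\begin{proof}
Let $\rho_1$ be a partial run ending in $c$, and let $\theta_i=\lambda+1/i$.
Given $\rho_i$, choose a round $R_i$ at $c$ with
$\cost_{\theta_i}(R_i)\le-\cost_{\theta_i}(\rho_i)$. Continue $\rho_i$ along
$R_i$ and forget the bits. This gives a partial run $\rho_{i+1}$, again ending
in $c$.

Each round ends in an accepting master state. By Lemma~\ref{l:identity}, it
also invokes a slave and leaves no earlier slave pending. So the limit of the
$\rho_i$ is an accepting run. The numbers $n_i=I(\rho_i)+I(R_i)$ tend to
infinity, and $S_{n_i}/n_i\le\theta_i$ by~\eqref{eq}. Hence
$\liminf_n S_n/n\le\lambda$.
\end{proof}

Let $N$ be any integer bounding the number of vertices of $G$, and put
$\theta^*=\lambda+\frac{1}{rN}$.

\begin{lemma}
\label{l:cycle}
Some word has value at most $\lambda$ if and only if
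\begin{itemize}
\item[$(\dagger)$] there are a base $c$, a vertex $v$ on a round at $c$, and a
cycle $C$ through $v$ with at most $N$ edges and $\cost_{\theta^*}(C)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that some word has value at most $\lambda$. It has an accepting run of
value less than $\theta^*$, so by Lemma~\ref{l:to} the $\theta^*$-costs of
rounds at some base $c$ are unbounded below. Deleting simple cycles one at a
time turns every round at $c$ into one of the finitely many simple paths from
$c^1$ to $c^0$. If no deletion ever increased the cost, the costs would be
bounded below. So some deleted cycle has negative cost, and it witnesses
$(\dagger)$.

Conversely, assume $(\dagger)$ and let $\theta>\lambda$. We claim that
$\cost_\theta(C)<0$. If $I(C)=0$, the cost does not depend on $\theta$.
Otherwise $0<I(C)\le N$, and
\[
\cost_\lambda(C)=\cost_{\theta^*}(C)+\frac{I(C)}{rN}<\frac1r .
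\]
As $\cost_\lambda(C)$ is an integer multiple of $1/r$, we get
$\cost_\theta(C)<\cost_\lambda(C)\le0$. This proves the claim. Inserting copies
of $C$ at $v$ now gives rounds at $c$ of arbitrarily low $\theta$-cost, and
Lemma~\ref{l:from} applies.
\end{proof}

\head{Illustration on the example.}
In Example~\ref{ex}, let $c$ be the configuration between two blocks. In
$\A_2$, change the bit of the master on the letter $y$. The loop on $a$ then
has $W=-1$ and $I=0$, so it is negative for every $\theta$. In $\A_1$ this
marking is unreachable, because the slave of $x$ is invoked first. There the
cycle $xy\#$ with all bits $1$ has $W=0$ and $I=2$, and it is negative exactly
for $\theta>0$. Reachability in $G$ thus supplies all the information needed
about the order of the slaves.

\Head{The algorithm.}
A vertex or an edge of $G$ is described by $O(\log|\A|)$ bits for the master
and a multiset of at most $k+1$ items from a set of size $O(|\A|)$. For an
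edge, an item is a slave transition with a bit and a termination flag. If $k$
is constant, we write the multiset as a sorted list, and the description has
$b=O(\log|\A|)$ bits. If $k$ is part of the input, we write a table of
multiplicities, and $b=O(|\A|\log(k+1))$. We take $N=2^b$. Checking an edge and
computing its endpoints and its values of $W$ and $I$ takes polynomial time. It
takes logarithmic space if $k$ is constant and the weights are unary.

The following non-deterministic procedure checks $(\dagger)$.
\begin{enumerate}
\item Guess an initial master state $q_0$, a configuration $c$ with an
accepting master state, and a vertex $v$.
\item Guess paths $(q_0,\emptyset)^1\to^* c^1\to^* v\to^* c^0$ edge by edge,
each with at most $N$ edges.
\item Guess a cycle $C$ through $v$ with at most $N$ edges, keeping only the
current vertex, the length, and the running totals of $W$ and $I$.
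\item Accept if $rN\cdot W(C)<(pN+1)\cdot I(C)$, that is, if
$\cost_{\theta^*}(C)<0$.
\end{enumerate}
The counters never exceed $N(k+1)M$ in absolute value, where $M\ge1$ bounds the
absolute values of the weights. For constant $k$ and unary weights they have
logarithmic length, and the final comparison takes logarithmic space, so the
problem is in \NL. For $k$ in the input, in unary or binary, all stored data
have polynomial length, so the problem is in \PS.

For constant $k$ and binary weights we build $G$, which has polynomial size.
For each base $c$ we keep the vertices that are reachable from $c^1$ and can
reach $c^0$, and run Bellman--Ford on them with the integer costs
$rN\cdot\cost_{\theta^*}$. A graph with a negative cycle has a simple one,
which has at most $N$ edges. So this decides $(\dagger)$ in polynomial time.

\Head{Hardness results.}
Let $D_1,\dots,D_k$ be deterministic finite automata over $\Gamma$, and let
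$\#$ and $\$$ be new letters. Take a master with states $0,\dots,k$ that
accepts $(\#^k\,\Gamma^*\,\$)^\omega$. On the $i$-th $\#$ of each block it
invokes $\B_i$. Its other transitions are labeled with a slave automaton that
has one state, initial and accepting, and no transitions, so they are silent.
The automaton $\B_i$ is $D_i$ with a $\#$-loop on the initial state and with
$\$$-transitions from the accepting states of $D_i$ to a new state. This new
state is the only accepting state of $\B_i$, and it has no outgoing
transitions. All weights are $0$.

No slave outlives its block, so the width is $k$. The slaves invoked in a block
$\#^k u\,\$$ can all accept if and only if every $D_i$ accepts $u$. Hence some
word has value at most $0$ if and only if $D_1,\dots,D_k$ accept a common word.
The construction takes logarithmic space, and it gives \PS-hardness for $k$ in
the input. For $k=1$ it gives \NL-hardness, since a graph with a source and a
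target is a deterministic automaton once each edge has its own letter. An
automaton of width $1$ also has width $k$, so this covers every constant $k$.

Together with Lemma~\ref{l:cycle} and the algorithm, this proves the main
result.

\begin{theorem}
\label{th:main}
For non-deterministic $(\LimAvg;\Sum)$-automata of width $k$, the emptiness
problem is
\begin{itemize}
\item[(a)] \NL-complete if $k$ is constant and the weights are in unary;
\item[(b)] in \PT{} if $k$ is constant;
\item[(c)] \PS-complete if $k$ is part of the input, in unary or in binary.
\end{itemize}
\end{theorem}

\end{document}
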